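\documentclass[a4paper, 12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks, citecolor = blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Nich}{\mathfrak{B}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\tSh}{\widetilde{\mathrm{Sh}}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\liea}{\mathfrak{a}}
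\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\liek}{\mathfrak{k}}
\newcommand{\liem}{\mathfrak{m}}
\newcommand{\lien}{\mathfrak{n}}
\newcommand{\lier}{\mathfrak{r}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dl}{\operatorname{dl}}

\begin{document}

\title{Nichols algebras of infinite combinatorial rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Nichols algebra of a braided vector space is reached from the tensor algebra by repeatedly dividing out the primitive elements of degree at least two.
The number of steps needed is the combinatorial rank, introduced by Kharchenko.
We show that it can be infinite for a finite-dimensional braided vector space: this happens for $\bbC^2$ with the braiding $x \otimes y \mapsto \sqrt{-1} \, y \otimes x$.
More generally, consider any braiding of Cartan type at roots of unity, in characteristic zero.
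We prove that its combinatorial rank is finite if and only if its Nichols algebra is finitely presented, and if and only if its Cartan matrix is of finite type.
The Cartan matrix need not be symmetrizable and small orders are allowed.
The proof exhibits the positive part of a Kac--Moody algebra as a subquotient of the quantum shuffle algebra.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

In characteristic zero, a Hopf ideal of a universal enveloping algebra is generated by the primitive elements it contains.
This is the reason why the relations of an enveloping algebra can be written as Lie polynomials.
For braided Hopf algebras only a weaker statement survives: a non-zero graded Hopf ideal contains a non-zero primitive element.
After dividing by all such elements, new primitive elements may appear in the quotient and the procedure has to be repeated.
Kharchenko \cite{kharchenko} called the number of repetitions the \emph{combinatorial rank}.

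The basic instance of this procedure leads from the tensor algebra $T(V)$ of a braided vector space to its Nichols algebra $\Nich(V)$, and it is a standard way of looking for the relations of the latter.
The same tower of quotients underlies the braided Milnor--Moore theorem of Ardizzoni \cite{ardizzoni-mm}, where each step calls for a further layer of brackets.
In both situations one would like to know that the procedure stops when $V$ is finite-dimensional.
In this paper we show that it need not, and we determine exactly when it does for the braidings attached to quantum groups at roots of unity.

\subsection{Setting}

We work over a field $\kk$ of characteristic zero.
Let $(V, c)$ be a braided vector space.
The tensor algebra $T = T(V)$ is a graded braided bialgebra in which the elements of $V$ are primitive.
Let $J$ be the largest graded coideal of $T$ concentrated in degrees at least two.
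It is an ideal, and the \emph{Nichols algebra} is $\Nich(V) = T / J$.

Define biideals
\[
0 = J_0 \subseteq J_1 \subseteq J_2 \subseteq \cdots
\]
by letting $J_{k + 1}$ be the ideal generated by the homogeneous elements of degree at least two whose images in $T / J_k$ are primitive.
Their union is $J$.
The \emph{combinatorial rank} of $V$ is
\[
\kappa(V) := \inf \{ k \geq 0 : J_k = J \} \in \{ 0, 1, 2, \dots, \infty \}.
\]
This is the braided form of Kharchenko's definition used in \cite{ardizzoni-rank}, where conditions for its finiteness are investigated.

\begin{problem}
\label{prob:finite}
Is $\kappa(V)$ finite for every finite-dimensional braided vector space $V$?
\end{problem}

We consider braidings of \emph{diagonal type}, which means that
\[
c(x_i \otimes x_j) = q_{i j} \, x_j \otimes x_i, \quad q_{i j} \in \kk^\times,
\]
for some basis $x_1, \dots, x_r$ of $V$.
Following \cite{as-cartan}, we say that $V$ is of \emph{Cartan type at roots of unity} if each $q_{i i}$ has finite order $N_i \geq 2$ and, for $i \neq j$, there are integers $a_{i j}$ with
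\begin{equation}
\label{eq:cartan}
q_{i j} q_{j i} = q_{i i}^{a_{i j}}, \quad - N_i < a_{i j} \leq 0.
\end{equation}
Setting $a_{i i} = 2$ we obtain a generalized Cartan matrix $A = (a_{i j})$, not necessarily symmetrizable.
When $A$ is of finite type, this class contains the braidings whose Nichols algebras are the positive parts of small quantum groups.

\begin{problem}
\label{prob:cartan}
Which braided vector spaces of Cartan type at roots of unity have finite combinatorial rank?
Which of them have a finitely presented Nichols algebra?
\end{problem}

\subsection{Results}

Our answer to both problems comes from a lower bound.
Given $V$ as above, consider the matrix
\[
A^\sharp = (a^\sharp_{i j}), \quad a^\sharp_{i j} := a_{i j} N_j / N_i.
\]
Its entries are integers, because $q_{i i}^{a_{i j} N_j} = q_{j j}^{a_{j i} N_j} = 1$, so it is again a generalized Cartan matrix.
Write $\lien(A^\sharp)$ for the positive part of the corresponding Kac--Moody algebra.
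We denote by $\dl$ the derived length of a Lie algebra, which is infinite in the non-solvable case.

\begin{theorem}
\label{thm:intro-bound}
Let $V$ be of Cartan type at roots of unity. Then
\[
\kappa(V) \geq \dl \lien(A^\sharp).
\]
\end{theorem}

The right-hand side is finite only in finite type.
This leads to a complete solution of Problem \ref{prob:cartan}.

\begin{theorem}
\label{thm:intro-main}
Let $V$ be of Cartan type at roots of unity, with Cartan matrix $A$.
Then the following conditions are equivalent:
\begin{enumerate}
\item $A$ is of finite type,
\item $\Nich(V)$ is finite-dimensional,
\item $\Nich(V)$ is finitely presented,
\item $\kappa(V)$ is finite.
\end{enumerate}
\end{theorem}

The equivalence of (1) and (2) is known, and the implications from (2) to (3) and from (3) to (4) are elementary.
The content of the theorem is that (4) implies (1).
It gives a negative answer to Problem \ref{prob:finite}, already for scalar multiples of the flip.

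\begin{corollary}
\label{cor:intro-flip}
Let $\dim V = r$ and $c(x \otimes y) = q \, y \otimes x$, where $q$ has finite order $N \geq 2$.
Then $\kappa(V) = \infty$ if and only if either $N \geq 4$ and $r \geq 2$, or $N = 3$ and $r \geq 3$.
\end{corollary}

Dimension two is the smallest possible for such an example, since the Nichols algebra of a one-dimensional space has at most one relation.

\subsection{Existing literature}

The combinatorial rank has been computed for several families of small quantum groups, under restrictions on the order of $q$.
Kharchenko and Andrade \'Alvarez \cite{kharchenko-andrade} found the value $\lfloor \log_2 n \rfloor + 1$ in type $A_n$, while Kharchenko and D\'iaz Sosa found similar logarithmic formulas in types $B_n$ and $D_n$, see \cite{kds-b, kds-d}.
Hence the rank is unbounded as $\dim V$ grows, and it can be infinite when $V$ is infinite-dimensional.
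In the other direction, Ardizzoni \cite{ardizzoni-rank} gave sufficient conditions for finiteness and many examples of rank at most one.
To our knowledge, no finite-dimensional example of infinite rank was known.
The equivalence of (1) and (2) in Theorem \ref{thm:intro-main} is due to Andruskiewitsch and Schneider \cite{as-cartan} under some arithmetic restrictions, and to Heckenberger \cite{heckenberger} in general.

The computations cited above describe the whole tower $(J_k)$ by means of PBW bases and explicit coproduct formulas.
Such information is not available for a general Cartan matrix.
We work instead in the quantum shuffle algebra of Rosso \cite{rosso}, where it suffices to produce functionals that vanish on $J_k$ but not on $J$.

These functionals are commutators of divided powers, and the idea that such elements generate a classical Lie algebra is that of Lusztig's quantum Frobenius homomorphism \cite[Chapter 35]{lusztig}.
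The rescaled matrix $A^\sharp$ also comes from there.
For finite-dimensional Nichols algebras of diagonal type, the corresponding Lie algebras were determined by Andruskiewitsch, Angiono and Rossi Bertone \cite{aarb}.
Our lowering operators are transposes of derivations of the kind introduced by De Concini and Kac \cite{deconcini-kac}, which are obtained by dividing a commutator by a vanishing $q$-factorial.
Two further ingredients are needed here.
The first is a comparison between the tower $(J_k)$ and a derived series, which requires no knowledge of the relations of $\Nich(V)$.
The second is that we deform the braiding at only one vertex at a time, which is possible without symmetrizability.

\subsection{Organization}

Section \ref{sec:classical} contains the facts we need about Kac--Moody algebras, and Section \ref{sec:quantum} those about tensor and shuffle algebras.
In Section \ref{sec:derived} we bound the combinatorial rank from below by the derived length of certain Lie algebras.
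In Section \ref{sec:divided} we show that the divided powers generate such a Lie algebra and we construct lowering operators on it.
The two theorems are proved in Section \ref{sec:rank}.
Multiples of the flip are discussed in Section \ref{sec:flip}.

\section{Classical preliminaries}
\label{sec:classical}

Here we fix our notation for Kac--Moody algebras, following \cite{kac}.
We also include a short proof that the positive part is not solvable outside of finite type, in a form that does not use an invariant bilinear form.

\subsection{Kac--Moody algebras}

Let $C = (c_{i j})$ be a generalized Cartan matrix.
Let $\tilde{\lieg}$ be the auxiliary Lie algebra of \cite[Section 1.2]{kac}, generated by a Cartan subalgebra $\lieh$ and elements $e_i, f_i$.
In particular $[e_i, f_j] = \delta_{i j} h_i$ and $[h_i, e_j] = c_{i j} e_j$.
By \cite[Theorem 1.2]{kac}, the subalgebra $\tilde{\lien}$ generated by the $e_i$ is free and there is a largest ideal $\lier$ of $\tilde{\lieg}$ meeting $\lieh$ trivially.
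We set
\[
\lieg(C) := \tilde{\lieg} / \lier, \quad \lien(C) := \tilde{\lien} / (\lier \cap \tilde{\lien}).
\]
These Lie algebras are graded by the root lattice $Q$.

For $u \in \tilde{\lien}$, let $\varepsilon_i(u)$ be the coefficient of $e_i$ in $u$.
Then we can write
\begin{equation}
\label{eq:phi-definition}
[f_i, u] = \phi_i(u) - \varepsilon_i(u) h_i, \quad \phi_i(u) \in \tilde{\lien}.
\end{equation}
We have $\phi_i(e_j) = 0$ for all $j$.
If $u$ and $u'$ have degrees $\beta$ and $\beta'$, the Jacobi identity gives
\begin{equation}
\label{eq:phi-recursion}
\phi_i [u, u'] = [\phi_i u, u'] + [u, \phi_i u'] + \beta(h_i) \varepsilon_i(u') u - \beta'(h_i) \varepsilon_i(u) u'.
\end{equation}

\begin{lemma}
\label{lem:radical}
Let $\liek$ be a $Q$-graded ideal of $\tilde{\lien}$ which contains none of the $e_i$ and is stable under all the $\phi_i$.
Then $\liek \subseteq \lier$.
\end{lemma}

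\begin{proof}
Since $\liek$ is graded, it is stable under $\lieh$ and each $\varepsilon_i$ vanishes on it.
By \eqref{eq:phi-definition} it is stable under each $f_i$.
So it is an ideal of $\tilde{\lieg}$ meeting $\lieh$ trivially.
\end{proof}

\subsection{The derived series}

For a Lie algebra $\liea$ we write $\liea^{(0)} = \liea$ and $\liea^{(k + 1)} = [\liea^{(k)}, \liea^{(k)}]$.
Then $\dl \liea$ is the least $k$ such that $\liea^{(k)} = 0$.

We use the following standard facts, see \cite[Chapters 3--5]{kac}.
The matrix $C$ is of finite type if and only if all its principal minors are positive, and otherwise there are infinitely many real roots.
A real root $\beta$ has a coroot $\beta^\vee$ and a reflection $s_\beta$, and $\beta$ is positive if and only if $\beta^\vee$ is positive.
The root spaces $\lieg_{\pm \beta}$ generate a copy of $\mathfrak{sl}_2$, under which $\lieg(C)$ is a sum of finite-dimensional modules.

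\begin{proposition}
\label{prop:not-solvable}
If $C$ is not of finite type, then $\lien = \lien(C)$ is not solvable.
\end{proposition}

\begin{proof}
For real roots $\beta, \gamma$ write $a = - \gamma(\beta^\vee)$ and $b = - \beta(\gamma^\vee)$.
Call the pair $(\beta, \gamma)$ \emph{wide} if both roots are positive and $a, b \geq 2$.

First we show that a wide pair exists.
There are infinitely many real roots, so we can find two of them with $\beta \neq \pm \gamma$ and $\beta \equiv \gamma \bmod 4 Q$.
Then $a \equiv b \equiv 2 \bmod 4$, and in particular $|a|, |b| \geq 2$.
These inequalities are preserved if we apply a Weyl group element to both roots, or replace $\beta$ by $- \beta$ or by $s_\gamma \beta$.
Hence we may assume that $\gamma$ is simple and $\beta$ is positive.
Since $s_\gamma \beta$ is then positive too, we may also assume that $b \geq 2$.
The real root $s_\beta \gamma = \gamma + a \beta$ has the positive coroot $\gamma^\vee + b \beta^\vee$, so it is positive.
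As $\beta$ involves a simple root different from $\gamma$, this forces $a \geq 0$, and therefore $a \geq 2$.

Now let $(\beta, \gamma)$ be wide and set
\begin{equation}
\label{eq:wide-step}
\beta' = s_\beta \gamma = \gamma + a \beta, \quad \gamma' = s_\gamma \beta = \beta + b \gamma.
\end{equation}
We compute $\gamma'(\beta'^\vee) = (\beta + b \gamma)(\gamma^\vee + b \beta^\vee) = - b (a b - 3)$ and similarly $\beta'(\gamma'^\vee) = - a (a b - 3)$.
So $(\beta', \gamma')$ is wide.
The representation theory of $\mathfrak{sl}_2$ gives
\[
\lieg_{\beta'} = (\ad \lieg_\beta)^a \lieg_\gamma, \quad \lieg_{\gamma'} = (\ad \lieg_\gamma)^b \lieg_\beta.
\]
Thus, if $\lieg_\beta$ and $\lieg_\gamma$ lie in $\lien^{(k)}$, then $\lieg_{\beta'}$ and $\lieg_{\gamma'}$ lie in $\lien^{(k + 1)}$.
By induction $\lien^{(k)} \neq 0$ for all $k$.
\end{proof}

\section{Quantum preliminaries}
\label{sec:quantum}

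From now on $V$ is of diagonal type.
This section collects standard material on its tensor algebra and on the dual shuffle algebra, and makes a convenient normalization of the braiding.

\subsection{The tensor algebra}

Let $\alpha_1, \dots, \alpha_r$ be the standard basis of $\bbZ^r$ and let $\chi$ be the bicharacter with $\chi(\alpha_i, \alpha_j) = q_{i j}$.
We grade $T$ by $\bbZ^r$, with $|x_i| = \alpha_i$.
The coproduct is the algebra map with $\Delta(x_i) = x_i \otimes 1 + 1 \otimes x_i$, where $T \otimes T$ has the product
\[
(s \otimes t)(s' \otimes t') = \chi(|t|, |s'|) \, s s' \otimes t t'.
\]
The ideals $J$ and $J_k$ are $\bbZ^r$-graded.
The words ``graded'' and ``homogeneous'' refer to this grading from now on, and the total degree is called the \emph{length}.

\begin{lemma}
\label{lem:presentation}
If $J$ is generated in lengths at most $m$, where $m \geq 1$, then $\kappa(V) \leq m - 1$.
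\end{lemma}

\begin{proof}
The elements of minimal length in the coideal $J / J_k$ of $T / J_k$ are primitive.
By induction, $J_k$ and $J$ agree in lengths at most $k + 1$.
\end{proof}

We write $(n)_p = 1 + p + \cdots + p^{n - 1}$, and use the corresponding factorials $(n)_p!$ and binomial coefficients.
With $(\ad_c x_i)(t) = x_i t - \chi(\alpha_i, |t|) t x_i$ and $j \neq i$, we have
\begin{gather}
\label{eq:coproduct-power}
\Delta(x_i^m) = \sum_{n = 0}^m \binom{m}{n}_{q_{i i}} x_i^n \otimes x_i^{m - n}, \\
\label{eq:adjoint}
(\ad_c x_i)^m (x_j) = \sum_{n = 0}^m (-1)^n q_{i i}^{n (n - 1) / 2} q_{i j}^n \binom{m}{n}_{q_{i i}} x_i^{m - n} x_j x_i^n.
\end{gather}
We also need the well-known primitivity of the quantum Serre elements.

\begin{lemma}[{\cite[Lemma A.1]{as-cartan}}]
\label{lem:serre}
Suppose that $q_{i i}$ is not a root of unity and that $q_{i j} q_{j i} = q_{i i}^a$, where $j \neq i$ and $a \leq 0$.
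Then $(\ad_c x_i)^{1 - a} (x_j)$ is primitive.
\end{lemma}

\subsection{The shuffle algebra}

The \emph{quantum shuffle algebra} $\Sh$ is the graded dual of $T$, where the dual of $T_\beta$ is given degree $\beta$.
Its product and coproduct are
\[
(a b)(t) = (a \otimes b)(\Delta t), \quad (\Delta a)(s \otimes t) = a(s t),
\]
with the convention $(a \otimes b)(s \otimes t) = a(s) b(t)$.
The coproduct is an algebra map for the product on $\Sh \otimes \Sh$ defined by the transposed bicharacter, namely
\begin{equation}
\label{eq:shuffle-twisted}
(a \otimes b)(a' \otimes b') = \chi(|a'|, |b|) \, a a' \otimes b b'.
\end{equation}

Let $w_i^{(n)}$ be the element of degree $n \alpha_i$ with value $1$ on $x_i^n$, and set $w_i = w_i^{(1)}$.
For fixed $i$ these elements commute, and
\begin{equation}
\label{eq:divided}
w_i^n = (n)_{q_{i i}}! \, w_i^{(n)}, \quad \Delta(w_i^{(m)}) = \sum_{n = 0}^m w_i^{(n)} \otimes w_i^{(m - n)}.
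\end{equation}
Denote by $B \subseteq \Sh$ the unital subalgebra generated by $w_1, \dots, w_r$.
It is also a subcoalgebra.
Taking annihilators exchanges the graded coideals of $T$ in lengths at least two with the graded unital subalgebras of $\Sh$ containing the $w_i$.
Therefore
\begin{equation}
\label{eq:annihilator}
J^\perp = B.
\end{equation}

\subsection{Normalization}

The next result is an instance of the usual twisting by a bicharacter.

\begin{lemma}
\label{lem:twist}
The number $\kappa(V)$ depends only on the scalars $q_{i i}$ and $q_{i j} q_{j i}$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a bicharacter of $\bbZ^r$.
Multiply the product $T_\beta \otimes T_\gamma \to T_{\beta + \gamma}$ by $\sigma(\beta, \gamma)$, and the component $T_{\beta + \gamma} \to T_\beta \otimes T_\gamma$ of the coproduct by $\sigma(\beta, \gamma)^{-1}$.
The result is the tensor bialgebra for the bicharacter $\chi(\beta, \gamma) \sigma(\beta, \gamma) \sigma(\gamma, \beta)^{-1}$.
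This operation changes neither the graded ideals nor the homogeneous elements that are primitive modulo a graded biideal, so it preserves each $J_k$.
Any two matrices with the same $q_{i i}$ and $q_{i j} q_{j i}$ are related in this way.
\end{proof}

Suppose that $V$ is of Cartan type at roots of unity.
By the lemma we may take $q_{i j} = 1$ for $i < j$, without changing $\kappa(V)$, $A$ or the $N_i$.
Then $q_{j i} = q_{i i}^{a_{i j}} = q_{j j}^{a_{j i}}$ for $i < j$, and consequently
\begin{equation}
\label{eq:normalization}
q_{i j}^{N_i} = q_{j i}^{N_i} = 1 \quad \text{for all } i, j.
\end{equation}

\section{Combinatorial rank and derived length}
\label{sec:derived}

The purpose of this section is to construct functionals vanishing on $J_k$.
The starting point is that a primitive element is annihilated by products, and in particular by commutators.
The results hold for any braiding of diagonal type.

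\subsection{Chains of subcoalgebras}

For a graded subspace $H \subseteq \Sh$ we denote by $H^+$ its part of positive length and by $H^{\geq 2}$ its part of length at least two.

\begin{lemma}
\label{lem:chain}
Let $H_0, H_1, \dots$ be graded subcoalgebras of $\Sh$ such that $H_{k + 1}^{\geq 2} \subseteq H_k^+ H_k^+$ for all $k$.
Then $H_k$ vanishes on $J_k$.
\end{lemma}

\begin{proof}
This is clear for $k = 0$, so assume that it holds for some $k$.
Let $t$ be homogeneous of length at least two, with
\[
\Delta(t) \in t \otimes 1 + 1 \otimes t + J_k \otimes T + T \otimes J_k.
\]
For $a, b \in H_k^+$ we get $(a b)(t) = 0$.
Hence every element of $H_{k + 1}$ vanishes on $t$.
Since $H_{k + 1}$ is a subcoalgebra, for $a \in H_{k + 1}$ and $s, s' \in T$ we have
\[
a(s t s') = a_{(1)}(s) \, a_{(2)}(t) \, a_{(3)}(s') = 0,
\]
in Sweedler's notation.
The elements $s t s'$ span $J_{k + 1}$.
\end{proof}

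\subsection{A Lie algebra normalizing $B$}

Consider the subgroup
\[
\Lambda := \{ \beta \in \bbZ^r : \chi(\beta, \gamma) = \chi(\gamma, \beta) = 1 \text{ for all } \gamma \in \bbZ^r \}.
\]
In what follows $[a, b] = a b - b a$ is always the ordinary commutator.

\begin{definition}
\label{def:m}
We denote by $\liem$ the span of the homogeneous elements $a \in \Sh^+$ such that
\[
|a| \in \Lambda, \quad [a, B] \subseteq B, \quad \Delta(a) - a \otimes 1 - 1 \otimes a \in B \otimes B.
\]
\end{definition}

\begin{lemma}
\label{lem:lie-algebra}
The subspace $\liem$ is a Lie subalgebra of $\Sh$.
\end{lemma}

\begin{proof}
Let $a, b \in \liem$ be homogeneous.
Then $[a, b]$ has degree in $\Lambda$ and normalizes $B$, by the Jacobi identity.
As $|a| \in \Lambda$, formula \eqref{eq:shuffle-twisted} gives
\[
[a \otimes 1 + 1 \otimes a, \, u \otimes u'] = [a, u] \otimes u' + u \otimes [a, u']
\]
for all $u, u' \in \Sh$, and likewise for $b$.
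In particular $a \otimes 1 + 1 \otimes a$ and $b \otimes 1 + 1 \otimes b$ normalize the subalgebra $B \otimes B$.
It follows that
\[
\Delta [a, b] = [\Delta a, \Delta b] \in [a, b] \otimes 1 + 1 \otimes [a, b] + B \otimes B. \qedhere
\]
\end{proof}

For any Lie subalgebra $\liea \subseteq \liem$, the intersection $\liea \cap B$ is an ideal of $\liea$.

\begin{proposition}
\label{prop:derived-length}
Let $\liea \subseteq \liem$ be a graded Lie subalgebra.
Then $\liea^{(k)}$ vanishes on $J_k$ for all $k$, and
\[
\kappa(V) \geq \dl \big( \liea / (\liea \cap B) \big).
\]
\end{proposition}

\begin{proof}
Let $H_k$ be the unital subalgebra generated by the $w_i$ and by $\liea^{(k)}$.
The coproduct of each generator lies in $H_k \otimes H_k$, so $H_k$ is a graded subcoalgebra.
The space $H_{k + 1}^{\geq 2}$ is spanned by $\liea^{(k + 1)} = [\liea^{(k)}, \liea^{(k)}]$ and by products of at least two generators of $H_{k + 1}$.
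All of these lie in $H_k^+ H_k^+$, so the first claim follows from Lemma \ref{lem:chain}.
If $J_k = J$, then $\liea^{(k)} \subseteq B$ by \eqref{eq:annihilator}, which gives the second claim.
\end{proof}

\section{Divided powers and lowering operators}
\label{sec:divided}

In this section $V$ is of Cartan type at roots of unity and satisfies \eqref{eq:normalization}.
We study the elements
\[
y_i := w_i^{(N_i)}.
\]
By \eqref{eq:divided} we have $w_i^{(n)} \in B$ for $n < N_i$, while $B$ vanishes in degree $N_i \alpha_i$.
In particular $y_i \notin B$.
We first show that $y_i \in \liem$.
Then we construct operators that preserve $B$ and act on commutators of the $y_j$ in the same way as the maps $\phi_i$.

\subsection{Deformation at one vertex}

Fix an index $i$ and write $N = N_i$.
Let $\calO$ be the localization of $\kk[v]$ at $v = 1$.
We deform the braiding by
\[
p = \tilde{q}_{i i} = q_{i i} v^2, \quad
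\tilde{q}_{i j} = q_{i j} v^{a_{i j}}, \quad
\tilde{q}_{j i} = q_{j i} v^{a_{i j}} \quad (j \neq i),
\]
and leave the other entries unchanged.
Then $\tilde{q}_{i j} \tilde{q}_{j i} = p^{a_{i j}}$.
The Cartan condition may be lost at the other vertices, but we do not need it there.

Let $\tilde{\chi}$, $\tT$ and $\tSh$ be the corresponding bicharacter, tensor algebra and shuffle algebra over $\calO$.
The homogeneous components of $\tT$ and $\tSh$ are free $\calO$-modules, and they reduce to those of $T$ and $\Sh$ at $v = 1$.
For $\beta = \sum_j \beta_j \alpha_j$ we set
\[
\langle \beta \rangle_i := \frac{1}{N_i} \sum_j a_{i j} \beta_j.
\]
Note that $\langle N_j \alpha_j \rangle_i = a^\sharp_{i j}$.
From \eqref{eq:normalization} we obtain
\begin{equation}
\label{eq:deformed-character}
\tilde{\chi}(N \alpha_i, \beta) = \tilde{\chi}(\beta, N \alpha_i) = v^{N^2 \langle \beta \rangle_i}.
\end{equation}

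The numbers $(n)_p$ are units of $\calO$ for $0 < n < N$, while $(N)_p = (v^{2 N} - 1) / (p - 1)$ has a simple zero at $v = 1$.
Hence
\[
\hbar := (N)_p!
\]
generates the maximal ideal of $\calO$, and it divides $\binom{N}{n}_p$ for $0 < n < N$.
Finally, comparing constant terms in $\prod_{n = 0}^{N - 1} (X - q_{i i}^n) = X^N - 1$ gives
\begin{equation}
\label{eq:sign}
(-1)^N q_{i i}^{N (N - 1) / 2} = -1.
\end{equation}

\begin{lemma}
\label{lem:y-in-m}
We have $y_i \in \liem$.
\end{lemma}

\begin{proof}
The degree of $y_i$ lies in $\Lambda$ by \eqref{eq:normalization}, and the condition on the coproduct follows from \eqref{eq:divided}.
Since $y_i$ commutes with $w_i$, it remains to show that $[y_i, w_j] \in B$ for $j \neq i$.

In $\tSh$ consider $(\ad_c w_i)^{1 - a_{i j}} (w_j)$, formed with the transposed bicharacter.
It is primitive by Lemma \ref{lem:serre}, applied over $\kk(v)$.
A primitive functional vanishes on all words of length at least two, so this element is zero.
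As $N \geq 1 - a_{i j}$, we also have $(\ad_c w_i)^N (w_j) = 0$.
Expanding by \eqref{eq:adjoint} and dividing by $\hbar$ we get
\[
\sum_{n = 0}^N (-1)^n p^{n (n - 1) / 2} \tilde{q}_{j i}^n \, w_i^{(N - n)} w_j w_i^{(n)} = 0.
\]
Now set $v = 1$.
The terms with $0 < n < N$ lie in $B$.
By \eqref{eq:normalization} and \eqref{eq:sign}, the other two add up to $y_i w_j - w_j y_i$.
\end{proof}

\subsection{Lowering operators}

On both $\Sh$ and $\tSh$ we have the operators
\[
(L_i a)(t) := a(x_i t), \quad (R_i a)(t) := a(t x_i).
\]
We would like to divide $L_i^N - R_i^N$ by $\hbar$.
This is not possible on all of $\tSh$, but it is possible on the functionals that respect the Serre relations at the vertex $i$.

\begin{proposition}
\label{prop:operator}
There exist a graded subalgebra $S_i \subseteq \Sh$, containing $w_j^{(n)}$ for all $j$ and $n \geq 0$, and a linear map $F_i: S_i \to \Sh$ with the following properties:
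\begin{enumerate}
\item $F_i(1) = F_i(w_j) = F_i(y_j) = 0$ for all $j$,
\item for homogeneous $a, b \in S_i$ we have
\[
\begin{split}
F_i(a b) = {} & F_i(a) b + a F_i(b) \\
& + \tfrac{1}{2} \langle |a| \rangle_i \, a L_i^N(b) - \tfrac{1}{2} \langle |b| \rangle_i \, R_i^N(a) b + E(a, b),
\end{split}
\]
where $E(a, b)$ is a linear combination of the products $L_i^n(a) L_i^{N - n}(b)$ and $R_i^n(a) R_i^{N - n}(b)$ with $0 < n < N$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Construction}.
Let $I \subseteq \tT$ be the ideal generated by the elements $(\ad_c x_i)^{1 - a_{i j}} (x_j)$ with $j \neq i$.
These are primitive by Lemma \ref{lem:serre}, so $I$ is a coideal and its annihilator $\tS$ is a graded subalgebra of $\tSh$.
Every word appearing in an element of $I$ contains two different letters, so $\tS$ contains all the $w_j^{(n)}$.
Let $S_i$ be the image of $\tS$ in $\Sh = \tSh / \hbar \tSh$.
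Since $\calO$ is a domain we have $\tS \cap \hbar \tSh = \hbar \tS$, and therefore $S_i = \tS / \hbar \tS$.

For $j \neq i$ the element $(\ad_c x_i)^N (x_j)$ lies in $I$.
By \eqref{eq:adjoint}, \eqref{eq:normalization} and \eqref{eq:sign}, it is congruent to $x_i^N x_j - x_j x_i^N$ modulo $\hbar \tT$.
Thus $x_i^N$ is central modulo $I + \hbar \tT$.
It follows that $a(x_i^N t - t x_i^N) \in \hbar \calO$ for all $a \in \tS$ and $t \in \tT$, so we have an $\calO$-linear map
\[
D := \hbar^{-1} (L_i^N - R_i^N): \tS \to \tSh.
\]
Let $\eta \in \kk^\times$ be the value of $(v - 1) / \hbar$ at $v = 1$.
We define $F_i$ to be the reduction modulo $\hbar$ of $(2 N^2 \eta)^{-1} D$.

\textbf{Property (1)}.
The map $D$ lowers degrees by $N \alpha_i$ and $N \geq 2$.
So it annihilates $1$, all the $w_j$, and $w_j^{(N_j)}$ for $j \neq i$.
It also annihilates $w_i^{(N)}$, since $L_i^N$ and $R_i^N$ both send this element to $1$.

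\textbf{Property (2)}.
Let $a, b \in \tS$ be homogeneous.
The value of $L_i^N(a b)$ on $t$ is $(a \otimes b)(\Delta(x_i^N) \Delta(t))$, and that of $R_i^N(a b)$ is $(a \otimes b)(\Delta(t) \Delta(x_i^N))$.
Using \eqref{eq:coproduct-power} and \eqref{eq:deformed-character} we find
\[
\begin{split}
L_i^N(a b) & = L_i^N(a) b + v^{N^2 \langle |a| \rangle_i} a L_i^N(b) + \hbar \sum_{0 < n < N} c_n L_i^n(a) L_i^{N - n}(b), \\
R_i^N(a b) & = v^{N^2 \langle |b| \rangle_i} R_i^N(a) b + a R_i^N(b) + \hbar \sum_{0 < n < N} c'_n R_i^n(a) R_i^{N - n}(b),
\end{split}
\]
for some $c_n, c'_n \in \calO$.
Hence, apart from the contribution of the two sums, $D(a b)$ equals
\[
D(a) b + a D(b) + \frac{v^{N^2 \langle |a| \rangle_i} - 1}{\hbar} \, a L_i^N(b) - \frac{v^{N^2 \langle |b| \rangle_i} - 1}{\hbar} \, R_i^N(a) b.
\]
For an integer $m$, the value of $(v^m - 1) / \hbar$ at $v = 1$ is $m \eta$.
This gives the claim.
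\end{proof}

The formula simplifies considerably on $B$ and on $\liem$.
Note that $B \subseteq S_i$.
For $a \in \Sh$ we write $\varepsilon_i(a) := a(x_i^{N_i})$.

\begin{corollary}
\label{cor:operator}
The map $F_i$ has the following properties:
\begin{enumerate}
\item $F_i(B) \subseteq B$,
\item for homogeneous $a, b \in \liem \cap S_i$ we have, modulo $B$,
\[
F_i [a, b] \equiv [F_i a, b] + [a, F_i b] + \langle |a| \rangle_i \, \varepsilon_i(b) a - \langle |b| \rangle_i \, \varepsilon_i(a) b.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
The elements $L_i^n(a)$ and $R_i^n(a)$ are obtained by evaluating the first and the second leg of $\Delta(a)$ on $x_i^n$, respectively.

(1) Since $B$ is a subcoalgebra that vanishes in degree $N \alpha_i$, it is preserved by $L_i, R_i$ and annihilated by $L_i^N, R_i^N$.
So for $a, b \in B$ we have $F_i(a b) \in F_i(a) b + a F_i(b) + B$.
As $F_i$ annihilates $1$ and the generators of $B$, the claim follows by induction on the length.

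(2) For $a \in \liem$, the condition on $\Delta(a)$ in Definition \ref{def:m} shows that $L_i^n(a), R_i^n(a) \in B$ for all $n \geq 1$.
Using again that $B$ vanishes in degree $N \alpha_i$, it also shows that $L_i^N(a) = R_i^N(a) = \varepsilon_i(a) 1$.
The same holds for $b$.
Therefore $E(a, b) \in B$ and
\[
F_i(a b) \equiv F_i(a) b + a F_i(b) + \tfrac{1}{2} \langle |a| \rangle_i \, \varepsilon_i(b) a - \tfrac{1}{2} \langle |b| \rangle_i \, \varepsilon_i(a) b.
\]
We conclude by subtracting the corresponding formula for $F_i(b a)$.
\end{proof}

\section{Infinite combinatorial rank}
\label{sec:rank}

We can now compare the Lie algebra generated by the $y_i$ with a Kac--Moody algebra, and deduce the results stated in the introduction.

\subsection{The Kac--Moody quotient}

We keep the assumptions of Section \ref{sec:divided} and use the notation of Section \ref{sec:classical} with $C = A^\sharp$.
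Since $\tilde{\lien}$ is free, Lemmas \ref{lem:lie-algebra} and \ref{lem:y-in-m} give a Lie algebra map
\[
\pi: \tilde{\lien} \to \liem, \quad \pi(e_j) = y_j.
\]
We embed $Q$ into $\bbZ^r$ by sending the $j$-th simple root to $N_j \alpha_j$.
Then $\pi$ preserves degrees, and
\begin{equation}
\label{eq:compatibility}
\beta(h_i) = \langle \beta \rangle_i, \quad \varepsilon_i(\pi(u)) = \varepsilon_i(u)
\end{equation}
for all $\beta \in Q$ and $u \in \tilde{\lien}$.
The image of $\pi$ is contained in every $S_i$, because these are subalgebras containing all the $y_j$.

\begin{proposition}
\label{prop:quotient}
We have $\pi^{-1}(B) \subseteq \lier$.
\end{proposition}

\begin{proof}
We claim that
\begin{equation}
\label{eq:intertwining}
F_i(\pi(u)) \equiv \pi(\phi_i(u)) \mod B
\end{equation}
for all $u \in \tilde{\lien}$.
Both sides vanish for $u = e_j$.
Suppose that the claim holds for homogeneous elements $u$ and $u'$.
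Since $\pi(u)$ and $\pi(u')$ normalize $B$, we have
\[
[F_i \pi(u), \pi(u')] + [\pi(u), F_i \pi(u')] \equiv \pi \big( [\phi_i u, u'] + [u, \phi_i u'] \big) \mod B.
\]
Comparing Corollary \ref{cor:operator}(2) with \eqref{eq:phi-recursion}, by means of \eqref{eq:compatibility}, we obtain the claim for $[u, u']$.
This proves \eqref{eq:intertwining}.

Now $\liek = \pi^{-1}(B)$ is a graded ideal of $\tilde{\lien}$.
It contains none of the $e_i$, as $y_i \notin B$.
It is stable under each $\phi_i$, by \eqref{eq:intertwining} and Corollary \ref{cor:operator}(1).
The result follows from Lemma \ref{lem:radical}.
\end{proof}

\subsection{Main results}

We begin with the lower bound, which is Theorem \ref{thm:intro-bound}.

\begin{theorem}
\label{thm:bound}
Let $V$ be of Cartan type at roots of unity.
Then $\kappa(V) \geq \dl \lien(A^\sharp)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:twist} we may assume \eqref{eq:normalization}.
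Let $\liea = \pi(\tilde{\lien})$, a graded Lie subalgebra of $\liem$.
By Proposition \ref{prop:quotient}, the Lie algebra $\liea / (\liea \cap B) \cong \tilde{\lien} / \pi^{-1}(B)$ maps onto $\lien(A^\sharp)$.
Now apply Proposition \ref{prop:derived-length}.
\end{proof}

In type $A_n$ the right-hand side is $\lfloor \log_2 n \rfloor + 1$, which is the exact value found in \cite{kharchenko-andrade}.
So the bound cannot be improved in general.
Next we prove Theorem \ref{thm:intro-main}.

\begin{theorem}
\label{thm:main}
Let $V$ be of Cartan type at roots of unity, with Cartan matrix $A$.
Then the following conditions are equivalent:
\begin{enumerate}
\item $A$ is of finite type,
\item $\Nich(V)$ is finite-dimensional,
\item $\Nich(V)$ is finitely presented,
\item $\kappa(V)$ is finite.
\end{enumerate}
\end{theorem}

\begin{proof}
That (1) implies (2) is a known result, see \cite{as-cartan, heckenberger}.
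A finite-dimensional algebra is finitely presented, so (2) implies (3).
If (3) holds then $J$ is a finitely generated ideal of $T$, and (4) follows from Lemma \ref{lem:presentation}.

Finally assume (4).
Then $\lien(A^\sharp)$ is solvable by Theorem \ref{thm:bound}, so $A^\sharp$ is of finite type by Proposition \ref{prop:not-solvable}.
The matrices $A$ and $A^\sharp$ are conjugate by a diagonal matrix, and hence have the same principal minors.
This gives (1).
\end{proof}

The conclusion passes to larger braided vector spaces, which need not be of Cartan type.

\begin{corollary}
Let $V$ be of diagonal type.
Suppose that some of the $x_i$ span a subspace $V'$ of Cartan type at roots of unity, whose Cartan matrix is not of finite type.
Then $\kappa(V) = \infty$ and $\Nich(V)$ is not finitely presented.
\end{corollary}

\begin{proof}
The subbialgebra $T(V')$ is the sum of the components of $T(V)$ whose degrees involve only the chosen indices.
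A product of homogeneous elements can have such a degree only if each factor does.
By induction on $k$, the ideal $J_k$ of $V$ meets $T(V')$ in the corresponding ideal of $V'$.
Hence $\kappa(V) \geq \kappa(V') = \infty$, and the second claim follows from Lemma \ref{lem:presentation}.
\end{proof}

\begin{remark}
We do not obtain a classification for all braidings of diagonal type.
The Cartan condition at the vertex $i$ is used both to show that $y_i$ normalizes $B$ and to construct $F_i$.
It would be interesting to know whether, when all the $q_{i j}$ are roots of unity, finite combinatorial rank always forces the root system of \cite{heckenberger} to be finite.
\end{remark}

\section{The example of the flip}
\label{sec:flip}

We finish by specializing to the braiding $c(x \otimes y) = q \, y \otimes x$, where $q$ has finite order $N \geq 2$.
We also give a small computation in which the mechanism of the proof can be seen directly.

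\subsection{The Cartan matrix}

Here $q_{i j} = q$ for all $i$ and $j$, so \eqref{eq:normalization} holds without any twisting.
As $q_{i j} q_{j i} = q^{2 - N}$, the braiding is of Cartan type with
\[
a_{i j} = a^\sharp_{i j} = 2 - N \quad (i \neq j).
\]

\begin{proof}[Proof of Corollary \ref{cor:intro-flip}]
The matrix $A$ is symmetric, so it is of finite type exactly when it is positive definite.
Its eigenvalues are $N$, with multiplicity $r - 1$, and $2 - (r - 1)(N - 2)$.
By Theorem \ref{thm:main} we have $\kappa(V) = \infty$ if and only if $(r - 1)(N - 2) \geq 2$.
\end{proof}

\subsection{Explicit degrees}

Take $r = 2$ and $q = \sqrt{-1}$, so that $A$ is the affine matrix of type $A_1^{(1)}$.
In this case we can name a degree in which the $k$-th step of the procedure misses a relation.

\begin{proposition}
For every $k \geq 0$, the ideals $J_k$ and $J$ differ in degree
\[
2 (3^k + 1) \alpha_1 + 2 (3^k - 1) \alpha_2.
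\]
\end{proposition}

\begin{proof}
The two simple roots form a wide pair with $a = b = 2$, and \eqref{eq:wide-step} preserves these values.
After $k$ steps, the first root of the pair has coefficients $(3^k + 1) / 2$ and $(3^k - 1) / 2$.
By the proof of Proposition \ref{prop:not-solvable} there is an element $u \in \tilde{\lien}^{(k)}$ of this degree with $u \notin \lier$.
Since $N = 4$, the functional $\pi(u)$ has the degree in the statement.
It vanishes on $J_k$ by Proposition \ref{prop:derived-length}, but not on $J$, by Proposition \ref{prop:quotient} and \eqref{eq:annihilator}.
\end{proof}

\begin{example}
The first commutator can be written out in a smaller case of finite type.
Let $q_{1 1} = q_{2 2} = q_{2 1} = -1$ and $q_{1 2} = 1$, which is of type $A_2$ with $N_1 = N_2 = 2$.
On a word of degree $2 \alpha_1 + 2 \alpha_2$, the functional $y_2 y_1$ has value $1$, while $y_1 y_2$ has value $(-1)^m$, where $m$ counts the pairs in which an $x_2$ precedes an $x_1$.
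Thus $[y_1, y_2]$ has value $-2$ on $x_1 x_2 x_1 x_2$ and $x_2 x_1 x_2 x_1$, and vanishes on the other words.
Its value on the relation $(x_1 x_2 - x_2 x_1)^2 \in J$ is $-4$, so this relation does not belong to $J_1$.
Here $\lien(A^\sharp)$ is the Heisenberg algebra, whose derived series stops at the next step.
\end{example}

\end{document}
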